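\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{Conjugation Slices and the co-Riemannian Structure\\ of Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
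\maketitle

\begin{abstract}
We give a short proof of Stacey's theorem that the smooth loop space of a Riemannian manifold carries a nuclear, locally equivalent co-Riemannian structure with structure group $\GL_\res$.
The local trivialisations come from one application of the inverse function theorem to conjugation in the orthogonal group.
\end{abstract}

\section{Introduction}

In \cite{S2} Stacey defined a \emph{co-Riemannian structure} on an infinite dimensional manifold to be a family of dense Hilbert subspaces of its tangent spaces, and he used such structures to build Dirac operators.
His application to loop spaces depends on the main theorem of \cite{S3}, of which we give a simpler proof.

\begin{theorem}[Stacey]\label{th:main}
For every Riemannian manifold $M$ of finite dimension $n$, the manifold $LM=C^\infty(S^1,M)$ has a co-Riemannian structure which is nuclear, is locally equivalent, and has structure group $\GL_\res$.
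\end{theorem}

Spelled out, the theorem asks for a smooth bundle of Hilbert spaces $E\to LM$ whose structure group is the restricted general linear group, and for a bundle map $E\to TLM$.
The two bundles must be locally trivialised together, each for its own structure group, so that this map becomes a fixed inclusion of a Hilbert space into the model space of $TLM$, and this inclusion must be nuclear with dense image.
The model space of $TLM$ is $L\R^n$ and its structure group is $L\GL_n$.
Over loops that reverse orientation, both have to be read as their twisted versions.
The argument in \cite{S3} is written for oriented bundles; ours covers the two cases together.

The structure we obtain is the one constructed in \cite{S3}.
It is invariant under rotation of loops, and $E$ is isometric to the $L^2$-completion of $TLM$ as a $\GL_\res$-bundle.
These are the further properties needed for the Dirac operator on the loop space of a string manifold, which we recall in Section~\ref{sec:string}.

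\medskip

The proof has three stages.
Section~\ref{sec:linear} is linear: multiplication by a finite sum of exponentials is a restricted operator on the relevant Hilbert spaces.

Section~\ref{sec:universal} is the universal case, and it contains the simplification.
Parallel transport identifies vector fields along a loop with functions satisfying $\phi(t+1)=g\phi(t)$, where $g\in O_n$ is the inverse holonomy.
One would like to remove the twist with $e^{t\log g}$, but near some elements with eigenvalue $-1$ there is no smooth real logarithm.
In \cite{S3} this is overcome by splitting the spectrum and choosing complex structures on part of it, after a study of logarithms and centralisers in $U_n$.
We take no logarithm of $g$.
Instead, for $g$ near $g_0=e^\xi$, we write $g=k\,g_0e^Xk^{-1}$ with $X$ commuting with $g_0$, and remove the twist with
\[
 k\,e^{tX}e^{t\xi}.
\]
This is a finite sum of exponentials in $t$, and it depends smoothly on $g$.

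Section~\ref{sec:free} multiplies the parallel frame by this path and reads off the theorem.

\medskip

The resulting structure is explicit.
Fix $a>0$ and let $D_\gamma$ be covariant differentiation along $\gamma\in LM$.
Then $E_\gamma$ is the domain of $\cos(aD_\gamma)$ in the square integrable vector fields along $\gamma$, and
\begin{equation}\label{eq:ip}
 (\alpha,\beta)_\gamma=\int_0^1\big\langle \cos(aD_\gamma)\alpha,\ \cos(aD_\gamma)\beta\big\rangle\,dt .
\end{equation}

\subsection{History and Attribution}

The Hilbert subspaces, the inner product \eqref{eq:ip}, and the plan of reducing to polynomial loops through the holonomy are Stacey's \cite{S1,S3}.
He traces the use of parallel transport to Morava's paper \cite{Mo}, which was later withdrawn; see also Cohen and Stacey \cite{CS}.
Restricted groups and the action of loops on them are treated by Pressley and Segal \cite[Chapter~6]{PS}, and Lemma~\ref{lem:mult} is a twisted form of the familiar calculation.

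Lemma~\ref{lem:slice} is the classical slice for the conjugation action; see \cite{DK}.
Its lift to quasi-periodic paths, by multiplying a fixed path by $e^{tX}$, is known in the theory of Hamiltonian loop group spaces and is described by Loizides, Meinrenken and Song \cite[\S3.2]{LMS}.
It may also be viewed as a Floquet normal form with parameters.
Our contribution is the observation that these slices, when based at one-parameter subgroups, have polynomial transition functions and so give Theorem~\ref{th:main} directly.
The proof below uses no result from \cite{S1,S2,S3}.

\subsection{Notation}

Loops are paths of period $1$.
We use the standard smooth structure on $LM$ and the identification $T_\gamma LM=\Gamma(\gamma^*TM)$; see \cite[\S42]{KM}.
A family $P_\gamma(t)$ of matrices or frames is called smooth if it is jointly smooth in $(\gamma,t)$.
Our function spaces are real, but we keep the same symbols for their complexifications when using Fourier series.

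\section{The Linear Case}\label{sec:linear}

We begin with the model spaces and the operators between them.

\subsection{Twisted Loops and Polarisations}

For $g\in O_n$ let
\[
 L_g=\{\phi\in C^\infty(\R,\R^n):\phi(t+1)=g\phi(t)\}.
\]
A \emph{$g$-mode of frequency $\lambda\in\R$} is a function $ve^{i\lambda t}$ with $v\in\C^n$ and $gv=e^{i\lambda}v$.
Counted with multiplicity, there are $n$ frequencies in each half-open interval of length $2\pi$.
Diagonalising $g$ reduces the following facts to ordinary Fourier analysis: modes of distinct frequencies are orthogonal on $[0,1]$, and $L_g$ is the Fr\'echet space of real series of $g$-modes $\sum_\lambda\phi_\lambda e^{i\lambda t}$ with rapidly decreasing coefficients.

\begin{definition}
For $a\ge0$, let $H^a_g$ be the Hilbert space of real series of $g$-modes with
\[
 \|\phi\|_a^2=\sum_\lambda\cosh^2(a\lambda)\,|\phi_\lambda|^2<\infty .
\]
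Let $J$ be the real operator that multiplies modes of frequency $\lambda$ by $i\sign\lambda$.
A bounded operator $A$ between two such spaces is \emph{restricted} if $JA-AJ$ is Hilbert--Schmidt.
Restricted operators form a Banach space under the norm $\|A\|+\|JA-AJ\|_{\mathrm{HS}}$.
The group $\GL_\res(H^a_g)$ is the group of units of the Banach algebra of restricted operators on $H^a_g$.
\end{definition}

Composition of restricted operators is a bounded bilinear operation.
The inverse of a restricted isomorphism is restricted, since $JA^{-1}-A^{-1}J=-A^{-1}(JA-AJ)A^{-1}$.

The space $H^0_g$ is the $L^2$-completion of $L_g$.
The operator
\[
 C=\cos\big(a\tfrac{d}{dt}\big)\colon H^a_g\to H^0_g
\]
multiplies modes by $\cosh(a\lambda)$.
It is an isometric isomorphism commuting with $J$, so $\GL_\res(H^a_g)$ does not depend on $a$ up to isomorphism.
When $g=1$ this group is the usual $\GL_\res$ of $L^2(S^1,\R^n)$, and for $a>0$ the space $H^a_1$ is the one denoted $L^2_r\R^n$ in \cite{S3}, with $r=e^{2\pi a}$.

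\begin{lemma}\label{lem:nuc}
For $a>0$ the inclusion $H^a_g\to L_g$ is nuclear and has dense image.
\end{lemma}

\begin{proof}
Factor it as $H^a_g\to H^{a/2}_g\to L_g$.
The second map is continuous because $\cosh(a\lambda/2)$ outgrows every power of $|\lambda|$.
The first has singular values $\cosh(a\lambda/2)/\cosh(a\lambda)\le 2e^{-a|\lambda|/2}$, which are summable, so it is nuclear.
The image contains the finite real sums of modes, and these are dense.
\end{proof}

\subsection{Polynomial Multipliers}

For $g,h\in O_n$ and $N\ge0$, let $\cP_N(h,g)$ be the space of finite sums
\[
 P(t)=\sum_{\mu\in[-N,N]}P_\mu e^{i\mu t},\quad P_\mu\in M_n(\C),
 \qquad\text{such that}\qquad P(t+1)=hP(t)g^{-1}.
\]

\begin{lemma}\label{lem:mult}
For every $a\ge0$, multiplication by $P\in\cP_N(h,g)$ is a restricted operator $H^a_g\to H^a_h$.
For fixed $N,g,h$, a smooth family in $\cP_N(h,g)$ gives a smooth map into the Banach space of restricted operators.
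\end{lemma}

\begin{proof}
Distinct exponentials are linearly independent, so $hP_\mu g^{-1}=e^{i\mu}P_\mu$ for each $\mu$.
Hence $P_\mu e^{i\mu t}$ sends $g$-modes of frequency $\lambda$ to $h$-modes of frequency $\lambda+\mu$.
As $\cosh(a(\lambda+\mu))\le e^{a|\mu|}\cosh(a\lambda)$, it is bounded.
It commutes with $J$ on all modes with $|\lambda|>N$, so $JP-PJ$ has finite rank.

If $P_\mu\neq0$ then $e^{i\mu}$ is an eigenvalue of $Z\mapsto hZg^{-1}$, which allows only finitely many $\mu\in[-N,N]$.
Thus $\cP_N(h,g)$ is finite dimensional, and finitely many evaluations $P\mapsto P(t_j)$ embed it in a Euclidean space.
A smooth family is therefore a smooth map into $\cP_N(h,g)$, and the passage from $P$ to its multiplication operator is linear.
\end{proof}

\section{The Universal Case}\label{sec:universal}

We now identify all the spaces $L_g$, for $g$ near a given $g_0$, with a single model.

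\begin{lemma}\label{lem:slice}
Let $G$ be a compact matrix group with Lie algebra $\mathfrak g$, and let $g_0\in G$.
On some neighbourhood $W$ of $g_0$ there are smooth functions $k\colon W\to G$ and $X\colon W\to\mathfrak g$, with $X$ bounded, such that
\[
 g=k\,g_0e^Xk^{-1}\qquad\text{and}\qquad g_0X=Xg_0
 \qquad\text{for all }g\in W.
\]
\end{lemma}

\begin{proof}
Choose an invariant inner product on $\mathfrak g$.
Let $\mathfrak z$ be the fixed space of the orthogonal map $\Ad_{g_0^{-1}}$, so that $\Ad_{g_0^{-1}}-1$ is an automorphism of $\mathfrak z^\perp$.
The map
\[
 \mathfrak z\oplus\mathfrak z^\perp\to G,\qquad (X,Y)\mapsto e^Yg_0e^Xe^{-Y}
\]
has derivative $(X,Y)\mapsto g_0\big(X+(\Ad_{g_0^{-1}}-1)Y\big)$ at the origin, and this is invertible.
Apply the inverse function theorem and put $k=e^Y$.
\end{proof}

\begin{proposition}\label{prop:path}
Let $g_0\in O_n$ and $\eps=\diag(\det g_0,1,\dots,1)$.
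There are a neighbourhood $W$ of $g_0$, a number $N$, and a smooth family of paths $P_g\colon\R\to O_n$, $g\in W$, with $P_g\in\cP_N(g,\eps)$.
\end{proposition}

\begin{proof}
Write $g_0=c\,e^\xi\eps\,c^{-1}$, where $c\in O_n$ and $\xi\in\mathfrak{so}_n$ commutes with $\eps$.
If $\det g_0=1$, this just says that a rotation is an exponential.
Otherwise, first split off a $(-1)$-eigenvector of $g_0$.
With $k$ and $X$ from Lemma~\ref{lem:slice}, put
\begin{equation}\label{eq:P}
 P_g(t)=k\,e^{tX}c\,e^{t\xi}.
\end{equation}
Since $ce^\xi=g_0c\,\eps^{-1}$ and $ke^Xg_0=gk$,
\[
 P_g(t+1)=k\,e^{X}e^{tX}g_0c\,\eps^{-1}e^{t\xi}
 =(ke^Xg_0)\,e^{tX}c\,e^{t\xi}\eps^{-1}
 =gP_g(t)\eps^{-1}.
\]
Diagonalising the skew matrices $X$ and $\xi$ exhibits $P_g$ as a finite sum of exponentials $e^{i\mu t}$ with $\mu$ real and $|\mu|\le N:=\sup_W\|X\|+\|\xi\|$.
\end{proof}

The inverse $P_g^{-1}$ is the transpose of $P_g$ and lies in $\cP_N(\eps,g)$.
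So multiplication by $P_g$ is an isomorphism $L_\eps\to L_g$ and, by Lemma~\ref{lem:mult}, a restricted isomorphism $H^a_\eps\to H^a_g$ for all $a\ge0$.

\begin{remark}
For a compact connected matrix group $G$, let $P_\pol G$ be the space of paths $e^{t\zeta}\beta(t)$, with $\zeta\in\mathfrak g$ and $\beta$ a polynomial loop in $G$, projecting to $e^\zeta\in G$.
In \cite{S3} its local triviality is proved separately for $U_n$, $SU_n$ and $SO_n$, and is left open in general.
The calculation above supplies local sections for every $G$.
If $g_0=e^\xi$, then $p_g(t)=ke^{tX}e^{t\xi}$ satisfies $p_g(t+1)=gp_g(t)$.
Whenever $e^\zeta=g$, the path $e^{-t\zeta}p_g(t)$ is a periodic finite sum of exponentials, hence a polynomial loop.
The fibre over $g$ is therefore $p_g\cdot L_\pol G$, and the transition functions are smooth families of polynomial loops of bounded degree.
\end{remark}

\section{Free Loop Bundles}\label{sec:free}

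Let $V\to M$ be a real vector bundle of rank $n$ with an inner product and a compatible connection, and fix $a>0$.
Write $LV$ and $L^2V$ for the bundles over $LM$ whose fibres at $\gamma$ are the smooth and the square integrable sections of $\gamma^*V$.
We construct $E\subseteq LV$ in this generality and then take $V=TM$.

\subsection{The Holonomy}

Let $\tau(t)\colon\R^n\to V_{\gamma(t)}$, $t\in\R$, be a parallel orthonormal frame along $\gamma$.
Since $\tau(t+1)$ is another such frame, there is $g\in O_n$ with
\[
 \tau(t+1)=\tau(t)g^{-1}.
\]
The map $\phi\mapsto\tau\phi$ identifies $L_g$ with $L_\gamma V$ and $H^0_g$ with $L^2_\gamma V$, and it carries $d/dt$ to the covariant derivative $D_\gamma$.

\begin{definition}
Let $E_\gamma=\tau H^a_g\subseteq L_\gamma V$, with the inner product of $H^a_g$.
\end{definition}

As $\tau$ carries $C$ to $\cos(aD_\gamma)$, the space $E_\gamma$ is the domain of $\cos(aD_\gamma)$ and its inner product is \eqref{eq:ip}.
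In particular, neither depends on the choice of $\tau$.

\subsection{Local Triviality}

Let $\eps=1$ on the components of $LM$ where $\gamma^*V$ is orientable, and $\eps=\diag(-1,1,\dots,1)$ on the others.
A smooth local family of frames $F_\gamma(t)\colon\R^n\to V_{\gamma(t)}$ with $F_\gamma(t+1)=F_\gamma(t)\eps^{-1}$ trivialises $LV$ by $f\mapsto F_\gamma f$, with model $L_\eps$.
These are exactly the trivialisations belonging to the standard structure group of $LV$, which is $L\GL_n$ if $\eps=1$ and the $\eps$-twisted loop group otherwise.

\begin{proposition}\label{prop:triv}
There is an atlas of such trivialisations, given by orthonormal frames, in which $E_\gamma\subseteq L_\gamma V$ becomes $H^a_\eps\subseteq L_\eps$.
Its transition functions are smooth maps into $\GL_\res(H^a_\eps)$, and also into $\GL_\res(H^0_\eps)$.
\end{proposition}

\begin{proof}
Given $\gamma_0$, choose a smooth orthonormal frame of $V$ near the point $\gamma_0(0)$.
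For $\gamma$ near $\gamma_0$, let $\tau_\gamma$ be its parallel transport along $\gamma$ from time $0$.
Solutions of ordinary differential equations depend smoothly on parameters, so $\tau_\gamma$ and $g=g(\gamma)$ are smooth.
Apply Proposition~\ref{prop:path} at $g_0=g(\gamma_0)$.
On the neighbourhood of $\gamma_0$ where $g(\gamma)\in W$, put
\[
 F_\gamma(t)=\tau_\gamma(t)P_{g(\gamma)}(t).
\]
These frames are smooth and orthonormal, and
\[
 F_\gamma(t+1)=\tau_\gamma(t)g^{-1}\cdot gP_g(t)\eps^{-1}=F_\gamma(t)\eps^{-1}.
\]
Because $P_g$ maps $H^a_\eps$ isomorphically onto $H^a_g$, the frame $F_\gamma$ maps $H^a_\eps$ isomorphically onto $E_\gamma$.

Let $F'=\tau'P'_{g'}$ be a second family of this kind.
On the overlap, $\tau'_\gamma=\tau_\gamma b(\gamma)$ with $b(\gamma)\in O_n$ independent of $t$.
The transition function
\[
 F_\gamma^{-1}F'_\gamma=P_{g(\gamma)}^{-1}\,b(\gamma)\,P'_{g'(\gamma)}
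\]
is then a smooth family in $\cP_{N+N'}(\eps,\eps)$, and so is its inverse.
Lemma~\ref{lem:mult} completes the proof.
\end{proof}

\subsection{The Inner Product}

We have made $E$ a smooth $\GL_\res$-bundle.
It remains to see that the inner products vary smoothly, and the same calculation compares $E$ with $L^2V$.

\begin{proposition}\label{prop:cos}
The fibrewise isometry $\cos(aD)\colon E\to L^2V$ is a smooth isomorphism of $\GL_\res$-bundles.
In particular the inner product \eqref{eq:ip} is smooth.
\end{proposition}

\begin{proof}
In the trivialisation $F$, the map is $K_\gamma=P_g^{-1}CP_g\colon H^a_\eps\to H^0_\eps$, a composite of restricted isomorphisms.
On finite sums of modes,
\[
 C\phi(t)=\tfrac12\big(\phi(t+ia)+\phi(t-ia)\big).
\]
Hence, on such sums and so by density everywhere,
\[
 K_\gamma=\tfrac12\big(Q^+_\gamma S^++Q^-_\gamma S^-\big),
 \qquad S^\pm f(t)=f(t\pm ia),
 \qquad Q^\pm_\gamma(t)=P_g(t)^{-1}P_g(t\pm ia).
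\]
The operators $S^\pm$ multiply modes by $e^{\mp a\lambda}$, so they are bounded from $H^a_\eps$ to $H^0_\eps$ and commute with $J$.
They do not depend on $\gamma$.
By \eqref{eq:P}, the $Q^\pm_\gamma$ are smooth families in $\cP_{2N}(\eps,\eps)$.
Lemma~\ref{lem:mult} shows that $K_\gamma$ is smooth in the restricted norm.
So is $K_\gamma^{-1}$, because inversion is smooth in a Banach algebra.
Finally, $F_\gamma$ is pointwise orthonormal, so $(F_\gamma f,F_\gamma f')_\gamma=\langle K_\gamma f,K_\gamma f'\rangle_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $V=TM$ with the Levi-Civita connection, so that $LV=TLM$.
By Propositions~\ref{prop:triv} and~\ref{prop:cos}, $E$ is a smooth bundle of Hilbert spaces with structure group $\GL_\res$.
The frames $F$ trivialise $E$ and $TLM$ together and turn $E\to TLM$ into the fixed inclusion $H^a_\eps\to L_\eps$.
This is nuclear with dense image by Lemma~\ref{lem:nuc}.
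\end{proof}

Once $a$ is fixed, the structure depends only on the metric.
Rotating loops preserves the $L^2$ inner product and intertwines the operators $D_\gamma$.
It therefore preserves $E$ and \eqref{eq:ip}, and $\cos(aD)$ identifies the circle action on $E$ with the usual one on $L^2TM$.

\section{The Loop Space of a String Manifold}\label{sec:string}

As in \cite[\S5]{S3}, we take ``string'' to mean that $M$ is equipped with data defining a spin structure on the Hilbert bundle $L^2TM$.
This is a lift of its structure group to the restricted spin group, together with a connection on the lift.
A \emph{co-spin structure} on $LM$ is a co-Riemannian structure with a spin structure on its Hilbert bundle.
It is \emph{per-Hilbert--Schmidt} if every continuous linear map $T$ from the model space to a Hilbert space restricts to a Hilbert--Schmidt operator on the Hilbert subspace, continuously in $T$.

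\begin{corollary}
If $M$ is a string manifold, then $LM$ has a locally equivalent, per-Hilbert--Schmidt co-spin structure.
It is $S^1$-equivariant whenever the spin structure on $L^2TM$ is.
\end{corollary}

\begin{proof}
Pull the spin structure back along the equivariant isometry of Proposition~\ref{prop:cos}.
The factorisation in Lemma~\ref{lem:nuc} bounds the Hilbert--Schmidt norm of $T$ on $H^a_\eps$ by a constant times the operator norm of $T$ on $H^{a/2}_\eps$.
The latter is a continuous seminorm in $T$ for the topology of bounded convergence.
\end{proof}

Stacey shows in \cite[\S3]{S2} that every per-Hilbert--Schmidt co-spin manifold has a Dirac operator, so his operator on $LM$ is recovered.

\begin{thebibliography}{LMS}

\bibitem[CS]{CS}
R.~L. Cohen and A.~Stacey, \emph{Fourier decompositions of loop bundles}, arXiv:math/0210351.

\bibitem[DK]{DK}
J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie Groups}, Springer, 2000.

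\bibitem[KM]{KM}
A.~Kriegl and P.~W. Michor, \emph{The Convenient Setting of Global Analysis}, Mathematical Surveys and Monographs 53, American Mathematical Society, 1997.

\bibitem[LMS]{LMS}
Y.~Loizides, E.~Meinrenken and Y.~Song, \emph{Spinor modules for Hamiltonian loop group spaces}, arXiv:1706.07493.

\bibitem[Mo]{Mo}
J.~Morava, \emph{The tangent bundle of an almost-complex free loopspace}, arXiv:math/0109085.

\bibitem[PS]{PS}
A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem[S1]{S1}
A.~Stacey, \emph{The geometry of the loop space and a construction of a Dirac operator}, arXiv:math/0505077.

\bibitem[S2]{S2}
A.~Stacey, \emph{How to construct a Dirac operator in infinite dimensions}, arXiv:0809.3104.

\bibitem[S3]{S3}
A.~Stacey, \emph{The co-Riemannian structure of smooth loop spaces}, arXiv:0809.3108.

\end{thebibliography}

\end{document}
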